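\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Moving kinks]{Moving kinks in the nonlocal Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which kinks can travel in the equation
$u_{tt}=\ep^{-2}(J_\ep*u-u)-\sin u$, where
$J_\ep(x)=\frac{1}{2\ep}e^{-|x|/\ep}$. A $2\pi N$-kink with nonzero
speed exists if and only if
$N\pi>\max_{0\le s\le\pi}(s+\ep^2\sin s)$, and then the fastest one is
monotonic. In particular, there is no moving $2\pi$-kink for any
$\ep>0$, as conjectured by Alfimov, Eleonsky, Kulagin and Mitskevich in
1993. The same proof excludes moving kinks for the cubic nonlinearity.
We also show that whenever $4\pi$-kinks exist, both $4\pi$- and
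$6\pi$-kinks occur at infinitely many speeds.
\end{abstract}

\maketitle

\section{Introduction}

For every speed with $c^2<1$, the sine-Gordon equation
\[ u_{tt}=u_{xx}-\sin u \]
has a traveling wave joining $0$ to $2\pi$. It has none joining $0$ to
$2\pi N$ with $N\ge2$. In layered Josephson structures the term $u_{xx}$
is replaced by a nonlocal one \cite{aekm,amm}, which leads to the case
$f(u)=\sin u$ of
\begin{equation}\label{ng}
u_{tt}=\frac1{\ep^2}(J_\ep*u-u)-f(u),\qquad
J_\ep(x)=\frac1{2\ep}e^{-|x|/\ep}.
\end{equation}
By a $2\pi N$-kink we mean a bounded solution $u(x-ct)$, not necessarily
monotonic, with $u(-\infty)=0$ and $u(+\infty)=2\pi N$. Stationary
$2\pi$-kinks, possibly discontinuous, are known to exist \cite{bfrw}. In
this note kinks always have $c\ne0$.

Computations suggest that nonlocality reverses the classical picture.
Alfimov, Eleonsky, Kulagin and Mitskevich found $4\pi$- and $6\pi$-kinks
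numerically at isolated speeds, and conjectured that no $2\pi$-kink has
$0<c^2<1$ \cite[Hypothesis 1, p.~406]{aekm}, see also \cite{ael}. In
\cite{alm} the same negative conclusion was reached numerically for a
cubic $f$. The answer is sensitive to the nonlinearity: after a positive
multiple of $\sin2u$ is added to $\sin u$, computations show
$2\pi$-kinks at a discrete set of speeds \cite{amm}. A heuristic
explanation in terms of complex singularities was given in \cite{amp}.
Rigorous results of this kind are available for related fourth order
equations with a small parameter, where the obstruction to a connecting
orbit is exponentially small \cite{bgp,l}.

The closest work to ours is that of Chmaj and Zabielski \cite{cz}. They
reduced the problem of monotonic kinks of (\ref{ng}) to a second order
equation. From it they deduced that, for $0<c^2<1$ and small $\ep$, any
balanced bistable $f$ can be changed slightly so that a kink exists.
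Whether the change is necessary was left open. As they observed, a proof
of Hypothesis 1 would show that it is, contrary to a suggestion in
\cite[p.~251]{bz}. They also adapted the analytic continuation method of
Amick and McLeod \cite{am} to exclude $2\pi$-kinks of the limit equation
$U^{(iv)}+\lambda U''=\sin U$. That argument ends with a logarithmic
singularity which the limit equation cannot have. It does not apply to
(\ref{ng}), where such singularities are compatible with the equation.

In this note we settle the existence question for the full equation,
with no restriction on $\ep$, $c$ or $N$. We show that for $f(u)=\sin u$
a $2\pi N$-kink exists if and only if
\begin{equation}\label{cond}
N\pi>\max_{0\le s\le\pi}(s+\ep^2\sin s).
\end{equation}
The right side is at least $\pi$, so Hypothesis 1 is true. To our
knowledge, neither direction of this criterion has been proved before.

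From \cite{am,cz} we borrow the idea of continuing the solution to the
complex plane and following the signs of its real and imaginary parts.
We use it differently. Along vertical lines the traveling wave equations
obey a maximum principle. This confines the solution to a region in
which no singularity can form, and the strong maximum principle then
gives the sign of the obstruction.

In Section 2 we prove the criterion (\ref{cond}) and show that the
fastest $2\pi N$-kink is monotonic (Theorem \ref{main}). We also show
that the cubic equation has no kinks (Theorem \ref{cubic}). In Section 3
we construct infinitely many slow $4\pi$- and $6\pi$-kinks (Theorem
\ref{slow}).

\section{The main result}

We treat two nonlinearities together:
\[ f(u)=\sin u,\quad a=\pi,\qquad\text{or}\qquad
f(u)=u(u-1)(u-2),\quad a=1 . \]
The second is $u^3-u$ with its wells moved to $0$ and $2$. Let
\[ W(s)=\int_0^sf\ge0,\qquad h(s)=s+\ep^2f(s),\qquad
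H=\max_{[0,a]}h=h(\alpha), \]
where $\alpha\in(0,a]$. Note that $H\ge a$.

We may assume that $c>0$. We write $x$ for the variable $(x-ct)/\ep$ and
put $v=\frac12e^{-|\cdot|}*u$. As in \cite{aekm,amm}, the traveling wave
equation becomes a system of ODEs:
\begin{equation}\label{sys}
c^2u''=v-h(u),\qquad v''=v-u .
\end{equation}
Conversely, a bounded solution of (\ref{sys}) has
$v=\frac12e^{-|\cdot|}*u$ and gives a traveling wave. For a kink, $v$
has the same limits as $u$. Hence $u'',v''\to0$, and so $u',v'\to0$, at
$\pm\infty$. Any solution for which $X=(u,u',v,v')$ tends to $0$ at
$-\infty$ satisfies
\begin{equation}\label{fi}
v'^2=c^2u'^2+(v-u)^2+2\ep^2W(u),
\end{equation}
since the two sides have the same derivative.

Let $b=\ep^2f'(0)$. The eigenvalues of (\ref{sys}) at $X=0$ are the
roots of $c^2\mu^4+(1-c^2+b)\mu^2-b$. This polynomial is negative at $0$
and positive at $1$. Thus two roots are purely imaginary and the others
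are $\pm m$, with $0<m<1$. The unstable manifold is an analytic curve,
and it has the standard parametrization
\begin{equation}\label{ser}
u=(1-m^2)\zeta+\sum_{n\ge2}u_n\zeta^n,\qquad
v=\zeta+\sum_{n\ge2}v_n\zeta^n,\qquad \zeta=\pm e^{mx}.
\end{equation}
The coefficients are real and uniquely determined, and the sums are
analytic in $(\zeta,c)$ for small $|\zeta|$. For the sine only odd
powers occur. We call the solution with $\zeta=e^{mx}$ the
\emph{separatrix}. It exists for all real $x$, because
$E=c^2u'^2+u^2+2\ep^2W(u)+v'^2+v^2$ satisfies $E'\le CE$.

\begin{lemma}\label{sym}
The separatrix satisfies $0<v'\le v$. Let $A=N\pi$, $N\ge1$, for the
sine, and $A=1$ for the cubic. A kink from $0$ to $2A$ with speed $c$
exists if and only if the separatrix has $u(x_0)=v(x_0)=A$ for some
$x_0$. The kink is then the separatrix, up to translation, and $u-A$,
$v-A$ are odd about $x_0$.
\end{lemma}

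{\it Proof.} Consider a nonconstant solution with $X(-\infty)=0$. By
(\ref{fi}), $v'$ can vanish only at an equilibrium, so it has one sign.
This sign is positive for the separatrix and for a kink. Then
(\ref{fi}) gives $v''\le v'$, hence $v'\le v$. Near $-\infty$,
(\ref{fi}) also gives $v'\ge\kappa|X|\ge\kappa v$ for some $\kappa>0$.
Therefore $\kappa|X|\le v=O(e^{\kappa x})$. A solution which decays
exponentially at $-\infty$ lies on the unstable manifold, so every kink
is a translate of the separatrix.

The reflection $(u,v)(x)\mapsto(2A-u,2A-v)(2x_0-x)$ preserves
(\ref{sys}). Given a kink, choose $x_0$ with $v(x_0)=A$. The reflected
solution is also a kink, hence a translate, and it has the same value of
$v$ at $x_0$. The two therefore coincide, and $u(x_0)=A$. Conversely, if
$u(x_0)=v(x_0)=A$, then the separatrix and its reflection have the same
initial data at $x_0$, so the separatrix tends to $2A$. $\Box$

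\medskip

We can now state our results.

\begin{theorem}\label{main}
Let $f(u)=\sin u$, $\ep>0$ and $N\ge1$. Equation (\ref{ng}) has a
$2\pi N$-kink with $c\neq0$ if and only if $N\pi>H$. In that case the
speeds of such kinks have a largest value $c_N$, the kink with speed
$c_N$ satisfies $u'>0$, and $0<c_N<c_{N+1}<1$.
\end{theorem}

\begin{theorem}\label{cubic}
Let $f(u)=u^3-u$ and $\ep>0$. Equation (\ref{ng}) has no traveling wave
with $c\ne0$ joining $-1$ and $1$.
\end{theorem}

{\it Remark.} For the sine, $H=\pi$ if $\ep\le1$. If $\ep>1$, then
$H=\pi+\tau-\arctan\tau$ with $\tau=\sqrt{\ep^4-1}$. Thus $2\pi N$-kinks
exist exactly when
\[ N\ge2\quad\text{and}\quad\ep^4<1+\tau_{N-1}^2, \]
where $\tau_k$ is the $k$th positive root of $\tan\tau=\tau$.

\medskip

{\it Proof of Theorems \ref{main} and \ref{cubic}.} If $c\ge1$, then
$v'\ge|u'|$ by (\ref{fi}). On the separatrix $v-u$ is therefore
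nondecreasing. It is positive near $-\infty$ by (\ref{ser}), hence
everywhere, and there is no kink.

From now on $0<c\le1$. In Lemma \ref{key} below we prove that the
separatrix satisfies
\begin{equation}\label{lag}
0<u(x)<\alpha\quad\text{and}\quad u'(x)>0\qquad\text{whenever }v(x)\le H .
\end{equation}
If $A\le H$, then $u<\alpha\le A$ at any point where $v=A$. By Lemma
\ref{sym} there is no kink. This proves Theorem \ref{cubic} and the
necessity in Theorem \ref{main}.

Now let $f(u)=\sin u$ and $N\pi>H$, so that $N\ge2$. We find the kink by
shooting in $c$. The function $v$ must exceed $H$, since otherwise
(\ref{lag}) and (\ref{fi}) would keep $v'$ away from $0$ for $x\ge0$.
After that, $c^2u''\ge v-H>0$ as long as $0\le u\le\pi$. Hence $u$
reaches $\pi$ at a first point $x_\pi$, with $u'>0$ on $(-\infty,x_\pi]$
and $v(x_\pi)>H\ge\pi$.

As long as $u'>0$, define $Z$ by $Z(u)=\frac12c^2u'^2+\ep^2W(u)$. Then
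$Z'(u)=v-u$ and $1+Z''(u)=v'/u'$. In particular $Z'(\pi)>0$. The first
integral (\ref{fi}) becomes
\begin{equation}\label{Z}
Z''(s)=c\Bigl(1+\frac{\frac12Z'(s)^2+\ep^2W(s)}{Z(s)-\ep^2W(s)}\Bigr)^{1/2}-1 .
\end{equation}
Up to scaling, this is the reduced equation of \cite{cz}; a similar
reduction appears in \cite{pt}. Call $c$ \emph{$N$-admissible} if $u$
reaches $N\pi$, with $u'>0$ up to and including that point, and
\begin{itemize}
\item[(i)] $Z'>0$ on $[\pi,2\pi]$,
\item[(ii)] $Z'(j\pi+t)+Z'(j\pi-t)>0$ for $0\le t\le\pi$ and
$2\le j\le N-1$,
\item[(iii)] $Z'(N\pi)>0$.
\end{itemize}
These speeds form a relatively open subset of $(0,1]$. Integrating (i)
and (ii) gives $Z\ge Z(\pi)$ on $[\pi,N\pi]$. Since $W\le W(\pi)$, it
follows that
\begin{equation}\label{low}
u'\ge u'(x_\pi)\qquad\text{while $u$ goes from $\pi$ to $N\pi$.}
\end{equation}
For $c=1$ we have $v>u$. Thus $Z$ increases and $u'\ge u'(x_\pi)$ for all
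$x\ge x_\pi$, so $c=1$ is $N$-admissible. Let $(c_N,1]$ be the largest
interval of $N$-admissible speeds ending at $1$.

We claim that $c_N>0$. Suppose that all $c\in(0,1]$ are $N$-admissible.
They are then $2$-admissible, so if $\ep\le1$ we may take $N=2$. Fix
$s_1\in(H,N\pi)$. Let $v(x_1)=s_1$, and let $x_2$ be the first point
where $u=N\pi$. From (iii) and $v'\le v$ we get
$x_2-x_1\ge\log(N\pi/s_1)$. We reach a contradiction by showing that
$x_2-x_1=O(c)$ as $c\to0$. Below, $\kappa>0$ is independent of $c$.

Let $\ep>1$, so that $\alpha<\pi$. On the part of $[x_1,x_2]$ where
$u\le\pi$ we have $u,u'>0$ and $c^2u''\ge s_1-H$, so this part has
length $O(c)$. By (\ref{lag}), $v>H$ when $u\ge\alpha$. Therefore
\[ \tfrac12c^2u'(x_\pi)^2\ge\int_\alpha^\pi(H-h(s))\,ds>0, \]
and (\ref{low}) gives $u'\ge\kappa/c$ on the remaining part.

Let $\ep\le1$ and $N=2$. By (i), $u(x_1)<s_1$ and
$c^2u''\ge\max\{s_1,u\}-h(u)$ on $[x_1,x_2]$. The right side is positive
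for $0\le u<2\pi$. Hence $u$ is convex on $[x_1,x_2]$, it reaches
$\frac12(s_1+2\pi)$ within a distance $O(c)$, and from there on
$u'\ge\kappa/c$. The claim follows.

Now take $c=c_N$. By (\ref{low}) and continuous dependence, $u$ still
reaches $N\pi$ with $u'>0$, and (i)--(iii) hold with $\ge$ in place of
$>$. Suppose that $Z'(N\pi)>0$. We show that then all the inequalities
are strict.

If $Z'(j\pi)=0$ for some $1\le j<N$, take the smallest such $j$. Then
$j\ge2$, and the symmetry in Lemma \ref{sym} gives
$Z'((j+1)\pi)=-Z'((j-1)\pi)<0$, which is impossible. So (i) and (ii) are
strict at the endpoints of their intervals.

At an interior zero in (i), the function $d=v-u$ would have a local
minimum equal to $0$. This contradicts
$c^2d''+(1-c^2)d=\ep^2\sin u<0$. An interior zero $t$ in (ii) would also
be a minimum, so that $Z''(j\pi+t)=Z''(j\pi-t)$. At these two points
$Z'^2$ has the same value, $W$ has the same positive value, and
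$Z(j\pi+t)>Z(j\pi-t)$. This contradicts (\ref{Z}).

Thus $c_N$ would be $N$-admissible, and so would all nearby speeds,
contrary to its definition. We conclude that $Z'(N\pi)=0$. By Lemma
\ref{sym} the separatrix is a $2\pi N$-kink, and by symmetry $u'>0$
everywhere.

For $c_N<c\le1$, (iii) shows that $v$ passes $N\pi$ before $u$ does, so
there is no $2\pi N$-kink. Finally, an $(N+1)$-admissible speed is
$N$-admissible, so $c_N\le c_{N+1}$. The inequality is strict because the
corresponding separatrices have different limits. $\Box$

\medskip

It remains to prove (\ref{lag}). Let
\[ \Omega=\{w\in\mathbb C:|\re w|<\alpha\}\ \text{ for the sine},\qquad
\Omega=\{w\in\mathbb C:\re w<\alpha\}\ \text{ for the cubic}. \]
We first show that a solution with values in $\Omega$ has no singularity
on the boundary of a left half-plane.

\begin{lemma}\label{ext}
Let $(u,v)$ be a holomorphic solution of (\ref{sys}) in $\re z<\xi$,
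such that $u$ takes values in $\Omega$. Then $(u,v)$ continues
holomorphically to a neighborhood of each $z_0$ with $\re z_0=\xi$.
\end{lemma}

{\it Proof.} We use a classical consequence of the Herglotz
representation. If $\Phi$ is holomorphic and $\re\Phi>0$ in $\re z<\xi$,
then there is a real $\beta\ge0$ such that
\begin{equation}\label{her}
\delta\,\Phi(z_0-\delta s)\to\beta/s\qquad\text{as }\delta\to0+,
\end{equation}
locally uniformly in $\re s>0$, and hence with all derivatives. (The
number $\beta$ is proportional to the mass of the representing measure
at $z_0$.) We apply this to $\Phi=1-u$ for the cubic, and to
$\Phi=e^{\pm iu/2}$ for the sine.

In both cases $u_\delta:=u(z_0-\delta)=O(1/\delta)$. Solving the linear
equation $v''=v-u$ along a horizontal segment, we find that
$v(z_0-\delta)=O(1)$ and $v'(z_0-\delta)=O(|\log\delta|)$. So
$V(s)=\delta v(z_0-\delta s)$ satisfies $V(1),V'(1)\to0$.

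For the cubic let $U(s)=\delta u(z_0-\delta s)$. Then $U\to-\beta/s$ and
\[ c^2U''=\delta^2(V-U)-\ep^2U(U-\delta)(U-2\delta),\qquad
V''=\delta^2(V-U). \]
Letting $\delta\to0$ at $s=1$ gives $2c^2\beta+\ep^2\beta^3=0$. Hence
$\beta=0$ and $U(1),U'(1)\to0$.

For the sine let $U(s)=u(z_0-\delta s)-u_\delta$. Then
\begin{align*}
c^2U''&=\delta V-\delta^2(U+u_\delta)-\ep^2\delta^2\sin(U+u_\delta),\\
V''&=\delta^2V-\delta^3(U+u_\delta).
\end{align*}
Let $\beta_\pm$ correspond to $e^{\pm iu/2}$ in (\ref{her}). If
$\beta_\pm>0$ for one choice of sign, then $U\to\pm2i\log s$ and
$\delta^2\sin u_\delta\to\mp i\beta_\pm^2/2$. The first equation at
$s=1$ now gives $4c^2+\ep^2\beta_\pm^2=0$, which is absurd. Hence
$\delta^2e^{\pm iu_\delta}\to0$ for both signs, and the right sides of
the system tend to $0$ uniformly for bounded $(U,V)$. Also $U(1)=0$, and
$U'(1)$ is bounded because $|\re U|<2\pi$ in $|s-1|<1$.

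In either case, along a sequence $\delta\to0$, the initial value problem
for $(U,V)$ at $s=1$ converges to one whose solution is affine in $s$.
By continuous dependence, $(U,V)$ is holomorphic in $|s-1|<2$ for some
$\delta>0$. This disc contains $s=0$. $\Box$

\begin{lemma}\label{key}
For $0<c\le1$ the separatrix satisfies (\ref{lag}).
\end{lemma}

{\it Proof.} We need three properties of the nonlinearity:
\begin{itemize}
\item[(a)] $\re h(\alpha+iq)\ge H$ for all real $q$;
\item[(b)] if $w\in\Omega$, $\im w>0$ and $\re f(w)=0$, then
$\im f(w)>0$;
\item[(c)] $wf(w)>0$ for real $w\in\Omega$, $w\ne0$.
\end{itemize}
For the sine they follow from
$\sin(p+iq)=\sin p\cosh q+i\cos p\sinh q$. For the cubic they follow
from
\[ f(1+r+iq)=r(r^2-3q^2-1)+iq(3r^2-q^2-1),\qquad r\le0 . \]
In particular, in (b) we have $r^2=1+3q^2$ and $\im f=q(8q^2+2)$. We
also use the strong maximum principle in the following form, which is a
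consequence of Gronwall's inequality:
\begin{itemize}
\item[(M)] if $k\ge0$ and $k''\le Ck$ on an interval, and $k=k'=0$ at
one of its points, then $k\equiv0$.
\end{itemize}

Let $z=x+iy$ and $T=\pi/m$. With $\zeta=e^{mz}$, the series (\ref{ser})
continue the separatrix to a left half-plane. There $u$ and $v$ have
period $2iT$, and they are real on $y=0$ and on $y=T$. For the sine,
$u(z+iT)=-u(z)$. These properties persist in any larger half-plane to
which the solution extends. Write
\[ u=p+iq,\qquad v=P+iQ,\qquad K=\im(v'-c^2u'). \]
By (\ref{sys}), the function $v'-c^2u'$ equals $c^2v'''+(1-c^2)v'$, and
its derivative is $\ep^2f(u)$. The Cauchy--Riemann equations give
\begin{gather}
-c^2(Q_x)_{yy}+(1-c^2)Q_x=K,\label{Q}\\
-c^2u_{yy}=v-h(u),\label{uy}\\
K_y=\ep^2\re f(u),\qquad K_x=\ep^2\im f(u).\label{K}
\end{gather}

For a function $k(y)$ vanishing at $0$ and $T$, write $k\gg0$ if $k>0$
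on $(0,T)$ and $k'(0)>0>k'(T)$. Call $\xi$ \emph{good} if the solution
is holomorphic in a neighborhood of $\re z\le\xi$ and
\[ u(x+i\mathbb R)\subset\Omega,\qquad q(x,\cdot)\gg0,\qquad
K(x,\cdot)\gg0\qquad\text{for all }x\le\xi . \]
As $x\to-\infty$,
\[ e^{-mx}q\to(1-m^2)\sin my,\qquad
e^{-mx}K\to\frac{b(1-m^2)}{m}\sin my \]
in $C^1[0,T]$. So all sufficiently negative $\xi$ are good. By
periodicity the good numbers form an open half-line.

We show that if $v(\xi)\le H$ and every $x<\xi$ is good, then $\xi$ is
good. In the variable $\zeta$ this is a first contact argument on
expanding circles, of the kind used for differential subordinations
\cite{mm}. By Lemma \ref{ext} the solution extends across $\re z=\xi$.
On this line $u\in\overline\Omega$, and $q,K\ge0$ for $0\le y\le T$.

We begin with $v$. For $x<\xi$, the function $Q_x$ vanishes at $y=0,T$.
By (\ref{Q}) and $c\le1$, it has no nonpositive minimum in between. Thus
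$Q_x>0$ for $0<y<T$. Recall that $P_y=-Q_x$ and that $P$ is even and
$2T$-periodic in $y$. We obtain
\begin{equation}\label{PQ}
Q(\xi,y)>0\ \text{ for }0<y<T,\qquad
P(\xi,y)\le v(\xi)\le H\ \text{ for all }y .
\end{equation}

Next let $k=\alpha-p(\xi,\cdot)\ge0$. By (\ref{uy}), (\ref{PQ}) and (a),
\[ c^2k''=P-\re h(p+iq)\le\re h(\alpha+iq)-\re h(p+iq)\le Ck . \]
The series (\ref{ser}) has no constant term, so $p(\xi,\cdot)$ has mean
zero and $k\not\equiv0$. By (M), $p<\alpha$ on the line. For the sine,
$u(z+iT)=-u(z)$ then gives $p>-\alpha$. Hence
$u(\xi+i\mathbb R)\subset\Omega$.

Similarly, since $h$ is real on the real axis, on $[0,T]$ we have
\[ c^2q_{yy}=\im h(p+iq)-Q\le Cq . \]
If $q(\xi,\cdot)$ vanished identically, so would $Q(\xi,\cdot)$,
contrary to (\ref{PQ}). By (M), $q(\xi,\cdot)\gg0$.

Finally we consider $K$. For $x\le\xi$, the derivative $p_x=q_y$ is
positive on $y=0$ and negative on $y=T$. Hence $u(\xi)>0>u(\xi+iT)$. By
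(\ref{K}) and (c), $K_y(\xi,0)>0>K_y(\xi,T)$. If $K(\xi,y_0)=0$ with
$0<y_0<T$, then $K_y=0$ and $K_x\le0$ at this point. By (\ref{K}) this
means that $\re f(u)=0$ and $\im f(u)\le0$. But $u\in\Omega$ and $q>0$
there, which contradicts (b). So $K(\xi,\cdot)\gg0$, and $\xi$ is good.

It follows that every real $x$ with $v(x)\le H$ is good. For such $x$ we
have $u'(x)=q_y(x,0)>0$ and $u(x)\in\Omega$, which gives (\ref{lag}).
$\Box$

\medskip

{\it Remark.} Property (b) is restrictive, as one would expect from the
kinks computed in \cite{amm}. It also fails when a small negative
multiple of $\sin2u$ is added to $\sin u$. The computations in
\cite{amm} indicate that there are no $2\pi$-kinks in that case either,
but our argument does not cover it.

\section{Slow kinks of the equation with sine}

Let $f(u)=\sin u$. By Theorem \ref{main}, $4\pi$-kinks exist exactly
when $H<2\pi$. We show that throughout this range $c_2$ and $c_3$ are
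the first terms of infinite sequences of speeds. Such sequences are
known to bifurcate from a homoclinic orbit to a saddle-center
\cite{mho}. Here the corresponding orbit, the $2\pi$-kink, does not
exist, and our proof makes use of its absence.

\begin{theorem}\label{slow}
Let $H<2\pi$. For $N=2$ and for $N=3$, the positive speeds of the
$2\pi N$-kinks of (\ref{ng}) form an infinite sequence decreasing to
$0$.
\end{theorem}

{\it Proof.} We use $v$ as the independent variable on the separatrix.
If $v$ is bounded, then $u'$, $v-u$ and $\sqrt{W(u)}$ are integrable by
(\ref{fi}). The separatrix is then a $2\pi N$-kink, and $N\ge2$ by
Theorem \ref{main}. So for every $c>0$ we can write $u=U(v)$, with $U$
defined at least on $(0,4\pi)$. Extend $U$ as an odd function. By
(\ref{ser}) and the implicit function theorem, $U(s)$ is analytic in
$(s,c)$ for $|s|<4\pi$ and $c>0$, and $U'(0)=1-m^2$. Put
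\[ D_j(c)=j\pi-U(j\pi),\qquad j=1,2,3 . \]
By Lemma \ref{sym}, the zeros of $D_j$ are the positive speeds of the
$2\pi j$-kinks. As $D_j$ is analytic, and positive for $c\ge1$, they can
accumulate only at $0$. It remains to show that $D_2$ and $D_3$ have
arbitrarily small zeros.

Let $0<c<1$. Then $D_1>0$ by (\ref{lag}). We compare $U$ with its
translate $\tilde U(s)=2\pi+U(s-2\pi)$. The difference $g=\tilde U-U$
satisfies
\begin{equation}\label{ends}
g(\pi)=2D_1>0,\qquad g(2\pi)=D_2,\qquad g(3\pi)=D_3-D_1 .
\end{equation}
In Lemma \ref{osc} below we show that the zeros of $g$ in $[\pi,3\pi]$
are simple, and that their number in $(\pi,2\pi)$ tends to infinity as
$c\to0$.

If $D_2$ had no zero in some interval $(0,c_0)$, then by (\ref{ends})
the number of zeros of $g$ in $(\pi,2\pi)$ would be constant there. So
$D_2$ has arbitrarily small zeros. At each of them the symmetry of the
$4\pi$-kink gives $D_3=-D_1<0$. The same counting argument on
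$(\pi,3\pi)$ shows that there are arbitrarily small $c$ with
$D_3=D_1>0$. Hence $D_3$ also has arbitrarily small zeros. $\Box$

\begin{lemma}\label{osc}
For $0<c<1$ the zeros of $g$ in $[\pi,3\pi]$ are simple. The number of
zeros in $(\pi,2\pi)$ tends to infinity as $c\to0$.
\end{lemma}

{\it Proof.} Let $G(s,w)=(s-w)^2+2\ep^2W(w)$, which is positive for
$s\notin2\pi\mathbb Z$. At the point where $v=s$, (\ref{fi}) reads
\begin{equation}\label{G}
v'^2(1-c^2U'^2)=G(s,U).
\end{equation}
Since $u''=U''v'^2+U'(v-u)$, for $s\notin2\pi\mathbb Z$ we get
\begin{equation}\label{U}
c^2U''=(1-c^2U'^2)\,\frac{s-h(U)-c^2(s-U)U'}{G(s,U)} .
\end{equation}
This equation is invariant under $(s,U)\mapsto(-s,-U)$ and
$(s,U)\mapsto(s+2\pi,U+2\pi)$, so $\tilde U$ satisfies it too.

If $g(2\pi)=0$, then (\ref{G}) gives $|U'(2\pi)|=1/c>1$, whereas
$\tilde U'(2\pi)=1-m^2\in(0,1)$. So a zero at $2\pi$ is simple. A
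multiple zero elsewhere would force $g\equiv0$, by uniqueness for
(\ref{U}) and analyticity, and we have just excluded this.

To count the zeros, fix $s_0\in(H,2\pi)$. We have $h\le H$ on
$(-\infty,\pi]$ and $h\ge2\pi$ on $[2\pi,\infty)$, and $h$ is strictly
convex on $[\pi,2\pi]$. Hence $G_w(s_0,w)=2(h(w)-s_0)$ has exactly one
zero, and it is a nondegenerate minimum of $G(s_0,\cdot)$.

Let $w(\sigma)=U(s_0+c\sigma)$ and
$\tilde w(\sigma)=\tilde U(s_0+c\sigma)$. From (\ref{G}) and $v'\le v$,
\[ G(s_0,w(0))\le4\pi^2(1-w'(0)^2). \]
Using (\ref{G}) at $s=2\pi-s_0$, we get the same bound for $\tilde w$.
The initial data of both functions thus lie in a fixed compact subset of
$\mathbb R\times(-1,1)$. By (\ref{U}), any sequence $c\to0$ has a
subsequence along which $w$ and $\tilde w$ converge in $C^1_{loc}$ to
solutions $w_0$ and $\tilde w_0$ of
\begin{equation}\label{fr}
w''=(1-w'^2)\,\frac{s_0-h(w)}{G(s_0,w)},\qquad|w'|<1 .
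\end{equation}
This equation has the first integral $I=G(s_0,w)/(1-w'^2)$. So it has
one equilibrium, all its other solutions are periodic, and the range of
a solution is the interval $\{G(s_0,\cdot)\le I\}$.

Suppose that $w_0\not\equiv\tilde w_0$. One of them, say $w_0$, is
nonconstant and its range contains the range of the other. Then
$w_0-\tilde w_0$ is nonnegative at the maxima of $w_0$ and nonpositive
at its minima. It therefore has infinitely many zeros, and they are
simple by uniqueness for (\ref{fr}).

Suppose instead that $w_0\equiv\tilde w_0$. The nonzero function
$\tilde w-w$ solves a homogeneous linear second order equation, whose
coefficients converge locally uniformly to those of the linearization of
(\ref{fr}) at $w_0$. We normalize its initial data and pass to a further
subsequence. It then converges in $C^1_{loc}$ to a nontrivial solution
of the linearized equation. This solution has infinitely many simple
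zeros. Indeed, if $w_0$ is constant, the linearization is a harmonic
oscillator. Otherwise it has the solution $w_0'$, which vanishes
infinitely often, and Sturm's separation theorem applies.

Simple zeros persist under $C^1$ perturbations. In both cases the number
of zeros of $g$ in $(\pi,2\pi)$ therefore tends to infinity along the
subsequence. Since the original sequence was arbitrary, the lemma
follows. $\Box$

\end{document}
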